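\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A Schwarz lemma and Liouville theorems]{Short proofs of Ni's Schwarz lemma and Liouville theorems for holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L.~Ni's Schwarz lemma, in which the bound depends only on the holomorphic sectional curvatures of the two manifolds. The proof is one second derivative test, made within distance one of a point where the map has almost maximal stretching. It needs no cut-off function, no comparison theorem and no discussion of the cut locus. The two formulae on which it rests also prove Ni's Liouville theorem for holomorphic maps.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proofs of the main results of Ni \cite{Ni}, above all the proof of his Schwarz lemma. Manifolds are assumed connected. For a $(1,0)$-vector $v$ we write $H(v)=R(v,\bar v,v,\bar v)$, and for a holomorphic map $f$ we write $\|\partial f\|_{\rm op}=\max_{|v|=1}|\partial f(v)|$.

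\begin{theorem}[{\cite[Theorem 1.4]{Ni}}]\label{thm:sch}
Let $M$ be a complete K\"ahler manifold whose bisectional curvature has a lower bound, and let $N$ be a K\"ahler manifold. Suppose that $H^M(v)\ge -K|v|^4$ and $H^N(\eta)\le-\kappa|\eta|^4$, where $K\ge0$ and $\kappa>0$. Then every holomorphic map $f:M\to N$ satisfies
$$
\|\partial f\|_{\rm op}^2\le \frac K\kappa .
$$
For $K=0$ this says that $f$ is constant.
\end{theorem}

Estimates of this form go back to Chen, Cheng and Lu \cite{CCL}, who assumed a lower bound on the sectional curvature of $M$, and to Royden \cite{Roy}. Ni's proof computes the complex Hessian of a barrier for the largest singular value of $\partial f$. Royden's method shortens this local step by restricting $f$ to a holomorphic disc. It gives the simplest earlier proof known to us, and is written out in a more general setting by Chen and Nie \cite{CN}. In \cite{Ni}, in \cite{CN} and in the recent paper \cite{XSR}, the global step uses a cut-off function on a large ball about a fixed point. The resulting errors are estimated by a complex Hessian comparison theorem, such as that of Li and Wang \cite{LW}. A maximum on the cut locus requires in addition Calabi's trick \cite{Ca}.

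We dispense with these three tools. We put $w=1/\|\partial f\|_{\rm op}$, choose the base point $p$ so that $w(p)\le\inf w+\epsilon$, and minimize $w+\epsilon\, d(p,\cdot)^2$. The minimum lies {\it within distance one of $p$}, so the behavior of the distance function at infinity plays no role. We can then afford to replace $d(p,\cdot)^2$ by the energy of an explicit family of paths. This energy is smooth even at a cut point, and the first and second variation formulae give its derivatives exactly. No Jacobi field, index lemma or Riccati inequality enters.

The same substitution proves the first theorem of \cite{Ni}.

\begin{theorem}[{\cite[Theorem 1.1]{Ni}}]\label{thm:liou}
Let $f:M^m\to N^n$ be a holomorphic map of K\"ahler manifolds, with $M$ complete and of nonnegative bisectional curvature. Suppose that $|df|=o(r^\epsilon)$ as $r\to\infty$ for every $\epsilon>0$, where $r$ is the distance from a point of $M$. Then $f$ is totally geodesic in each of the following cases: (i) $N$ has nonpositive bisectional curvature; (ii) $m=1$ and $H^N\le0$.
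\end{theorem}

Ni deduces this from the Liouville theorem for plurisubharmonic functions, which Ni and Tam \cite{NT} proved by the heat flow and Liu \cite{Liu} derived from his three circle theorem. We quote neither result. We keep Liu's idea of testing in the radial complex direction only, but do without his Hessian comparison, Calabi's trick and the perturbation of the barrier.

The remaining theorem in the introduction of \cite{Ni} concerns volumes. For a subspace $\Sigma\subset T'_yN$ with unitary basis $\eta_1,\dots,\eta_m$, and for $\eta\in\Sigma$, put
$$
Ric_\Sigma(\eta,\bar\eta)=\sum_j R^N(\eta,\bar\eta,\eta_j,\bar\eta_j),\qquad
S_\Sigma=\sum_i Ric_\Sigma(\eta_i,\bar\eta_i).
$$
By Berger's formula, $S_\Sigma$ is $m(m+1)/2$ times the mean of $H^N$ over the unit sphere of $\Sigma$. A bound on $Ric^N_m$ or $S^N_m$ means that bound on $Ric_\Sigma$ or $S_\Sigma$ for all $m$-dimensional $\Sigma$. A map $f:M^m\to N$ is {\it degenerate} if $D=(f^*\omega_N)^m/\omega_M^m$ vanishes identically.

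\begin{theorem}[{\cite[Theorem 1.3]{Ni}}]\label{thm:deg}
Let $f:M^m\to N^n$, $m\le n$, be a holomorphic map of K\"ahler manifolds, with $M$ complete. Each of the following conditions forces $f$ to be degenerate.

(i) $M$ is compact, and either $Ric^M\ge0$ and $S_m^N<0$, or $Ric^M>0$ and $S_m^N\le0$.

(ii) $M$ has nonnegative scalar curvature, $Ric^M$ has a lower bound, and $Ric_m^N\le-\kappa<0$.

(iii) $M$ is noncompact, $Ric^M\ge0$, $Ric_m^N<0$, and $D=o(r^\epsilon)$ for every $\epsilon>0$.
\end{theorem}

For $M=\mathbb C^m$, part (ii) says that a compact $N$ with $Ric^N_m<0$ is $m$-hyperbolic. In Section 4 we obtain (ii) by taking a trace in the proof of Theorem \ref{thm:sch}. Parts (i) and (iii) are included for completeness, and we claim no new method for them.

Each of our devices has a precedent, and the contribution here is the way they are combined. Passing to a negative power of the stretching is Yau's idea \cite{Yau}. Centering a penalty at an almost minimum comes from the variational principles of Ekeland \cite{Ek} and Borwein--Preiss \cite{BP}. Support functions built from variations of a geodesic are classical (see for instance Wu \cite{Wu}), as is adding the second variations along $X$ and $JX$ (Frankel \cite{Fr}). The quotient $W$ in Section 3 is Royden's, with a vector field in place of his disc.

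\section{$\partial\bar\partial$-formulae for sections and for paths}

We identify $v\in T'M$ with the real vector $X=v+\bar v$, and scale the Riemannian metric so that $|X|=|v|$. A constant factor in the distance affects none of the statements above. For a real function $\phi$ on a K\"ahler manifold we write
\begin{equation}\label{eq:der}
\begin{aligned}
\phi_v&=\partial\phi(v)=\tfrac12\big(d\phi(X)-\sqrt{-1}\,d\phi(JX)\big),\\
\phi_{v\bar v}&=\partial\bar\partial\phi(v,\bar v)=\tfrac14\big(\nabla^2\phi(X,X)+\nabla^2\phi(JX,JX)\big).
\end{aligned}
\end{equation}
In normal coordinates $R_{\alpha\bar\beta\gamma\bar\delta}=-\partial_\gamma\partial_{\bar\delta}g_{\alpha\bar\beta}$ at the center. If $Y=\tau+\bar\tau$, the first Bianchi identity gives the usual expression of the bisectional curvature through the Riemann tensor:
\begin{equation}\label{eq:bis}
Rm(X,Y,Y,X)+Rm(JX,Y,Y,JX)=2R(v,\bar v,\tau,\bar\tau).
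\end{equation}

Our first lemma is the standard Bochner identity.

\begin{lemma}\label{lem:sec}
Let $s$ be a holomorphic section of a Hermitian holomorphic vector bundle with Chern connection $\nabla$ and curvature $\Theta$. Then
\begin{equation}\label{eq:boch}
(|s|^2)_v=\langle\nabla_vs,s\rangle,\qquad
(|s|^2)_{v\bar v}=|\nabla_vs|^2-\Theta(v,\bar v,s,\bar s).
\end{equation}
Where $s\ne0$ we have
\begin{equation}\label{eq:log}
(\log|s|^2)_{v\bar v}\ge-\Theta(v,\bar v,s,\bar s)/|s|^2,
\end{equation}
with equality if $\nabla_vs=0$.
\end{lemma}

\begin{proof}
Extend $v$ with constant coefficients in a holomorphic chart. Then $\nabla_{\bar v}s=0$, so $\nabla_{\bar v}\nabla_vs=-\Theta(v,\bar v)s$, and \eqref{eq:boch} follows by differentiating $\langle s,s\rangle$. The left side of \eqref{eq:log} exceeds the right side by $|s|^{-4}\big(|s|^2|\nabla_vs|^2-|\langle\nabla_vs,s\rangle|^2\big)\ge0$.
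\end{proof}

The second lemma is all that we need to know about the distance. It assumes no curvature bound, and it allows $x$ to be $p$ or a cut point of $p$.

\begin{lemma}\label{lem:path}
Let $M$ be a complete K\"ahler manifold, $p,x\in M$ and $r=d(p,\cdot)$. Let $\gamma:[0,1]\to M$ be a minimal geodesic from $p$ to $x$, and write $\gamma'=\tau+\bar\tau$, so that $|\tau|=r(x)$. There is a smooth function $E\ge r^2$ near $x$, with $E(x)=r^2(x)$, such that for all $v\in T'_xM$
\begin{equation}\label{eq:E}
E_v=\langle v,\tau(1)\rangle,\qquad
E_{v\bar v}=|v|^2-\int_0^1t^2R(v,\bar v,\tau,\bar\tau)\,dt.
\end{equation}
In the integral $v$ is parallel along $\gamma$.
\end{lemma}

\begin{proof}
For small $X\in T_xM$ let $X(t)$ be the parallel field along $\gamma$ with $X(1)=X$. Define
$$
c_X(t)=\exp_{\gamma(t)}\big(tX(t)\big),\qquad E(\exp_xX)=\int_0^1|c_X'(t)|^2\,dt .
$$
The function $E$ is smooth because $\exp_x$ is a diffeomorphism near $0$. The path $c_X$ joins $p$ to $\exp_xX$ and $c_0=\gamma$, so $E\ge r^2$ with equality at $x$.

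The variation $c_{aX}$, $a\in\mathbb R$, has variation field $tX(t)$, and its transversal curves $a\mapsto c_{aX}(t)$ are geodesics. The first and second variation formulae for the energy \cite[Chapter 9]{dC} therefore read
$$
dE(X)=2\langle X,\gamma'(1)\rangle,\qquad
\nabla^2E(X,X)=2\int_0^1\big(|X|^2-t^2Rm(X,\gamma',\gamma',X)\big)\,dt .
$$
Apply these to $X$ and $JX$, and use \eqref{eq:der} and \eqref{eq:bis}.
\end{proof}

\section{Proof of Theorem \ref{thm:sch} and Theorem \ref{thm:liou}}

\begin{proof}[Proof of Theorem \ref{thm:sch}]
Choose $B\ge0$ with $R^M(v,\bar v,\tau,\bar\tau)\ge-B|v|^2|\tau|^2$ for all $v,\tau$. We may assume that $f$ is not constant. Then the continuous function $w=1/\|\partial f\|_{\rm op}:M\to(0,\infty]$ has a finite infimum $\mu\ge0$, and it suffices to prove that $\kappa\le K\mu^2$.

Given $\epsilon>0$, choose $p$ with $w(p)\le\mu+\epsilon$, and let $r=d(p,\cdot)$. Since $M$ is complete, $w+\epsilon r^2$ attains its minimum at some point $x$. Comparison with the value at $p$ gives
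\begin{equation}\label{eq:near}
w(x)\le\mu+\epsilon,\qquad r(x)\le1 .
\end{equation}

Choose a unit vector $v\in T'_xM$ with $|\partial f(v)|=1/w(x)$. Extend it with constant coefficients in holomorphic normal coordinates at $x$. This gives a holomorphic vector field $V$ with $\nabla V(x)=0$. Near $x$ the function
$$
W=|V|/|\partial f(V)|
$$
is smooth, and $W\ge w$ with equality at $x$. Apply \eqref{eq:log} to the section $V$ of $T'M$, for which it is an equality at $x$, and to the section $\partial f(V)$ of $f^*T'N$. At $x$ we obtain
\begin{equation}\label{eq:W}
2(\log W)_{v\bar v}\le-H^M(v)+\frac{H^N(\partial f(v))}{|\partial f(v)|^2}\le K-\frac{\kappa}{W^2}.
\end{equation}

With $E$ as in Lemma \ref{lem:path}, the smooth function $W+\epsilon E$ has a local minimum at $x$. By \eqref{eq:E} and $r(x)\le 1$, at that point
$$
|W_v|=\epsilon|E_v|\le\epsilon,\qquad -W_{v\bar v}\le\epsilon E_{v\bar v}\le\epsilon(1+B).
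$$
Multiplying \eqref{eq:W} by $W^2$ and using \eqref{eq:near}, we find
$$
\kappa\le KW^2-2WW_{v\bar v}+2|W_v|^2
\le K(\mu+\epsilon)^2+2\epsilon(1+B)(\mu+\epsilon)+2\epsilon^2 .
$$
Letting $\epsilon\to0$ gives $\kappa\le K\mu^2$.
\end{proof}

Only the Chern connection of $N$ was used, so the proof also covers Hermitian targets.

\begin{proof}[Proof of Theorem \ref{thm:liou}]
View $s=\partial f$ as a holomorphic section of $\operatorname{Hom}(T'M,f^*T'N)$. If $\{e_\alpha\}$ is a unitary eigenbasis of the Hermitian endomorphism $R^M(v,\bar v)$, the curvature of this bundle satisfies
$$
\Theta(v,\bar v,s,\bar s)=\sum_\alpha\Big(R^N(sv,\overline{sv},se_\alpha,\overline{se_\alpha})-R^M(v,\bar v,e_\alpha,\bar e_\alpha)|se_\alpha|^2\Big).
$$
This is nonpositive in case (i). It is also nonpositive in case (ii), where the first term is $|v|^2H^N(se_1)$. As in \cite{Ni}, put $u=\log(1+|s|^2)$. By \eqref{eq:boch} and the Cauchy--Schwarz inequality,
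\begin{equation}\label{eq:u}
u_v=\frac{\langle\nabla_vs,s\rangle}{1+|s|^2},\qquad
u_{v\bar v}\ge\frac{|\nabla_vs|^2}{(1+|s|^2)^2}.
\end{equation}
If $u$ is constant, it follows that $s$ is parallel. Both metrics being K\"ahler, $f$ is then totally geodesic.

Suppose instead that $u(p)<u(q)$ for some $p,q$, and let $r=d(p,\cdot)$. Choose $\delta>0$ so that $u<u(q)$ on $\{r\le\delta\}$. For small $\epsilon>0$ the function $u-\epsilon\log r^2$ is larger at $q$ than anywhere on $\{r=\delta\}$. It tends to $-\infty$ as $r\to\infty$ by the growth hypothesis, which does not depend on the base point. So it attains its maximum over $\{r\ge\delta\}$ at a point $x$ with $r(x)>\delta$.

With $E$ as in Lemma \ref{lem:path}, the function $u-\epsilon\log E$ has a local maximum at $x$. Take $v=\tau(1)$. Since $H^M\ge0$, \eqref{eq:E} gives $E_v=E$ and $E_{v\bar v}\le E$ at $x$. Hence
$$
u_v=\epsilon(\log E)_v=\epsilon,\qquad u_{v\bar v}\le\epsilon(\log E)_{v\bar v}\le0 .
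$$
By \eqref{eq:u}, the first relation gives $\nabla_vs\ne0$ and the second gives $\nabla_vs=0$, a contradiction.
\end{proof}

\section{Extensions to volume forms}

We now prove parts (i) and (ii) of Theorem \ref{thm:deg}. The function $D$ is the squared norm of the holomorphic section $\Lambda^m\partial f$ of $K_M\otimes f^*\Lambda^mT'N$. At a point where $D>0$, let $\Sigma$ be the image of $\partial f$. Then \eqref{eq:log} becomes
\begin{equation}\label{eq:D}
(\log D)_{v\bar v}\ge Ric^M(v,\bar v)-Ric_\Sigma\big(\partial f(v),\overline{\partial f(v)}\big).
\end{equation}
Assume that $D\not\equiv0$.

In case (i) we argue as in \cite{Ni}. At a maximum point of $D$, sum \eqref{eq:D} over vectors $v_1,\dots,v_m$ whose images form a unitary basis of $\Sigma$. This gives the contradiction $0\ge\sum_iRic^M(v_i,\bar v_i)-S_\Sigma>0$.

In case (ii), choose $B\ge0$ with $Ric^M\ge-B$. Put $w=D^{-1/(2m)}$ and $\mu=\inf w$, and write $\Delta\phi=\sum_\alpha\phi_{e_\alpha\bar e_\alpha}$ for a unitary basis $\{e_\alpha\}$. Where $D>0$, the trace of \eqref{eq:D} and the arithmetic-geometric mean inequality give $\Delta\log D\ge m\kappa D^{1/m}$, that is,
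$$
2\Delta\log w\le-\kappa/w^2 .
$$
Choose $p$, $x$ and $E$ for this $w$ as in the proof of Theorem \ref{thm:sch}. Then \eqref{eq:near} holds, and $w+\epsilon E$ is smooth near $x$ and has a local minimum there. By \eqref{eq:E}, $|\partial E|\le1$ and $\Delta E\le m+B$ at $x$. Therefore
$$
\kappa\le-2w\Delta w+2|\partial w|^2\le2\epsilon(m+B)(\mu+\epsilon)+2\epsilon^2,
$$
which is false for small $\epsilon$.\qed

\section*{Appendix}

For part (iii) of Theorem \ref{thm:deg}, Ni quotes a theorem of \cite{Ni98} on the Monge--Amp\`ere measure of slowly growing plurisubharmonic functions. We apply the $L^2$ method behind that theorem directly. We use the following case of the H\"ormander--Demailly theorem \cite[Th\'eor\`eme 5.1]{De}, for the bundle $K_M^{-1}$. It is needed nowhere else in this paper.

\smallskip
{\it Let $(M,\omega)$ be complete K\"ahler with $Ric\ge0$. Let $\varphi$ be plurisubharmonic, with $\sqrt{-1}\partial\bar\partial\varphi\ge\theta\omega$ for a continuous $\theta\ge0$. Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form with compact support in $\{\theta>0\}$ and $\int|\alpha|^2e^{-\varphi}<\infty$. Then $\alpha=\bar\partial\beta$ for a function $\beta$ with $\int|\beta|^2e^{-\varphi}<\infty$.}
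\smallskip

Suppose that $D(p)>0$. By \eqref{eq:D}, $\log D$ is strictly plurisubharmonic where $D>0$, and hence so is $u=\log(1+D)$. At the zeros of $D$ the smooth function $u$ has a minimum, so $u$ is plurisubharmonic on $M$. Take coordinates $z$ centered at $p$, on a chart contained in $\{D>0\}$. Let $\chi\ge0$ be smooth, compactly supported in the chart and equal to $1$ near $p$. For a large constant $k$ the theorem applies to
$$
\varphi=ku+(m+1)\chi\log|z|^2,\qquad \alpha=\bar\partial(\chi z_1).
$$
Near $p$ the solution $\beta$ is holomorphic and $|\beta|^2|z|^{-2m-2}$ is integrable, so $\beta=O(|z|^2)$. Thus $F=\chi z_1-\beta$ is holomorphic on $M$ and $dF(p)\ne0$.

The growth hypothesis gives $e^\varphi\le C(1+r)$, so $\int_{B_p(R)}|F|^2=O(R)$. Since $F$ is harmonic, Caccioppoli's inequality yields
$$
\int_{B_p(R)}|dF|^2\le\frac4{R^2}\int_{B_p(2R)}|F|^2\longrightarrow0\qquad(R\to\infty).
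$$
This contradicts $dF(p)\ne0$.\qed

\end{document}
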